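\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\La}{\mathcal{L}_a}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[NLS with inverse-square potential]{A short proof of scattering in $H^1$
for the intercritical NLS with an inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

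\begin{abstract}
We give a short proof of the theorems of Lu, Miao, and Murphy on the
intercritical nonlinear Schr\"odinger equation with an inverse-square
potential: scattering in the defocusing case, and the scattering/blowup
dichotomy below the ground state in the focusing case. Scattering for
non-radial data follows from one virial identity with an explicit weight and
one Strichartz estimate. The proof uses no concentration compactness and no
interaction Morawetz estimate. It applies in every dimension $d\geq3$ and to
every coupling constant above the Hardy threshold.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of solutions to
\begin{equation}\label{nls}\tag{$\mathrm{NLS}_a$}
(i\partial_t-\La)u=\mu|u|^\alpha u,\qquad u(0)=u_0\in H^1(\R^d).
\end{equation}
Here $\La$ is the Friedrichs extension of $-\Delta+a|x|^{-2}$, and the equation
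is \emph{defocusing} if $\mu=1$ and \emph{focusing} if $\mu=-1$. Our standing
assumptions are
\begin{equation}\label{range}
d\geq3,\qquad a>-\bigl(\tfrac{d-2}{2}\bigr)^2,\qquad
\tfrac4d<\alpha<\tfrac4{d-2}.
\end{equation}
The last condition says that the critical regularity
$s_c=\frac d2-\frac2\alpha$ lies in $(0,1)$. The second one and Hardy's
inequality give
\[
\|f\|_{\dot H_a^1}^2:=\int|\nabla f|^2+\tfrac a{|x|^2}|f|^2\,dx
\sim\|\nabla f\|_{L^2}^2.
\]
Thus $H^1$ is the form domain of $\La$, and the operators $e^{-it\La}$ are
uniformly bounded on $H^1$. The conserved \emph{mass} and \emph{energy} are
\[
M(u)=\|u\|_{L^2}^2,\qquad
E_a(u)=\tfrac12\|u\|_{\dot H_a^1}^2
+\tfrac\mu{\alpha+2}\|u\|_{L^{\alpha+2}}^{\alpha+2}.
\]
A global solution \emph{scatters} if there are $u_\pm\in H^1$ with
$\|u(t)-e^{-it\La}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.

The focusing problem is governed by the best constant $C_a$ in the
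Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_{L^{\alpha+2}}^{\alpha+2}\leq
C_a\|f\|_{L^2}^{\frac{4-(d-2)\alpha}2}\|f\|_{\dot H_a^1}^{\frac{d\alpha}2},
\end{equation}
through the quantities
\begin{equation}\label{thresholds}
\sigma=\tfrac1{s_c}-1,\qquad
\K_a=\Bigl(\tfrac{2(\alpha+2)}{d\alpha\,C_a}\Bigr)^{\frac2{d\alpha-4}},\qquad
\E_a=\tfrac{d\alpha-4}{2d\alpha}\,\K_a^2.
\end{equation}
These are the usual ground state thresholds; see Remark~\ref{R:Q}.

\subsection{Discussion of past results}
When $a=0$, defocusing scattering is due to Ginibre and Velo \cite{GV85} and,
in dimensions one and two, to Nakanishi \cite{Na}. Scattering below the ground
state was proved by concentration compactness in \cite{HR,DHR,FXC,Gu}.

For $a\neq0$, Zhang and Zheng \cite{ZZ} treated the defocusing equation for a
range of $a$ by an interaction Morawetz estimate. Killip, Murphy, Visan, and
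Zheng \cite{KMVZ} treated the focusing cubic equation on $\R^3$. Lu, Miao, and
Murphy \cite[Theorems~1.3 and~1.4]{LMM} then proved Theorems~\ref{T:defoc}
and~\ref{T:foc} below under the additional hypothesis that
\begin{equation}\label{LMMrange}
\begin{gathered}
d=3\ \text{ and }\ \alpha\leq2,\qquad\text{or}\\
3\leq d\leq6,\quad\alpha>\tfrac2{d-2},\quad\text{and}\quad
a>-\bigl(\tfrac{d-2}2\bigr)^2+\bigl(\tfrac{d-2}2-\tfrac1\alpha\bigr)^2.
\end{gathered}
\end{equation}
Their proof constructs a minimal non-scattering solution. It requires
Littlewood--Paley theory for $\La$, linear and nonlinear profile
decompositions, a stability theory, and the scattering theorem for $a=0$. The
restriction \eqref{LMMrange} arises in the local theory, which compares the
Sobolev spaces of $\La$ and of $-\Delta$ by means of \cite{KMVZZ}.

Simpler proofs are known in special cases. For $a=0$, Dodson and Murphy
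\cite{DM1} handled radial data for the cubic equation on $\R^3$, using a
virial/Morawetz estimate, the radial Sobolev embedding, and a scattering
criterion of Tao \cite{Tao}. Zheng \cite{Zh} adapted this method to radial
solutions of \eqref{nls}. For non-radial data, with $a=0$ and $s_c=\frac12$,
Dodson and Murphy \cite{DM2} used an interaction Morawetz estimate, together
with local Galilean boosts and an average over scales. Dinh \cite{Di} extended
that approach to a class of repulsive potentials. The scattering criteria in
these works rest on dispersive estimates.

\subsection{Discussion of main results}
We prove the theorems of \cite{LMM} without the restriction \eqref{LMMrange}.

\begin{theorem}[Scattering]\label{T:defoc}
Let $\mu=1$ and assume \eqref{range}. Every $u_0\in H^1$ gives rise to a global
solution of \eqref{nls}, and this solution scatters.
\end{theorem}

\begin{theorem}[Scattering/blowup dichotomy]\label{T:foc}
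Let $\mu=-1$ and assume \eqref{range}. Let $u$ be the maximal-lifespan solution
of \eqref{nls} with data $u_0\in H^1$ obeying $M(u_0)^\sigma E_a(u_0)<\E_a$.
\begin{itemize}
\item[(i)] Suppose $\|u_0\|_{L^2}^\sigma\|u_0\|_{\dot H_a^1}>\K_a$, and that
$u_0$ is radial or $xu_0\in L^2$. Then both endpoints of the lifespan of $u$
are finite.
\item[(ii)] Suppose $\|u_0\|_{L^2}^\sigma\|u_0\|_{\dot H_a^1}<\K_a$. Then $u$
exists for all time and scatters.
\end{itemize}
\end{theorem}

(The exponent $\sigma$ in (i) and (ii) is dictated by scaling. It is omitted
from the statement in the arXiv version of \cite{LMM}, but is present in the
proofs there.)

The idea of the scattering proof is as follows. The argument of \cite{DM1}
localizes the virial identity to a ball, and uses radial symmetry to make the
potential energy outside the ball small. We use instead the expanding ball
$|x|\lesssim Lt$ with $L$ large. Since the kinetic energy is bounded, little
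mass can leave this ball, and no symmetry is needed. Concretely, our weight is
\[
w(t,x)=\sqrt{L^2t^2+|x|^2}.
\]
Three observations complete the argument.
\begin{itemize}
\item[1.] The time derivatives of $w$ complete a square. Their only effect is
to replace $u$ by $v=e^{-i|x|^2/4t}u$ in the virial identity.
\item[2.] Coercivity below the ground state depends only on the modulus of a
function, so it holds for $v$. Hence $v(T)$ is small in $\dot H_a^1$, within
the ball, at some large times $T$.
\item[3.] The $\dot H_a^1$-norm of $v$ is precisely the quantity that decreases
under the linear flow, by the pseudoconformal law. So the linear evolution of
$u(T)$ is small in $L^{\alpha+2}$ at \emph{all} later times, and a small-data
argument applies.
\end{itemize}
The potential needs no separate treatment, because it scales like the
Laplacian. We quote only two results about it: the Strichartz estimate of
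\cite{BPSTZ} and local well-posedness in $H^1$ \cite{OSY}. We do not use any
result of \cite{LMM}, the scattering theory for $a=0$, $L^{p'}\to L^p$
dispersive estimates for $\La$, or fractional calculus. On the other hand, we
work with one solution at a time, so we do not recover the uniform space-time
bounds that concentration compactness gives as a by-product.

Several ingredients come from earlier work. For $L=1$, the weight and the
completed square are due to Nakanishi \cite{Na}, who combined them with a mass
propagation bound and induction on energy in the defocusing case. Similar
propagation estimates are standard in linear scattering theory \cite{Gr}. The
pseudoconformal law goes back to \cite{GV79}. Deriving coercivity from a bound
on the potential energy is an idea of Duyckaerts and Roudenko \cite{DR}, and
its insensitivity to linear phases is used in \cite{DM2}. The overall plan, a
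Morawetz estimate followed by a scattering criterion, is that of \cite{DM1}. To
pass from $L^2$ to $H^1$ we use increments in time, in the spirit of
\cite{Ka,Pe}; Liu \cite{Liu} has recently used them to avoid comparing Sobolev
spaces in the mass-critical case of \eqref{nls}. What appears to be new is to
take the speed $L$ large, which makes Nakanishi's identity coercive below the
ground state, and to read the hypothesis of the scattering criterion directly
from its kinetic term.

\subsection{Outline of the paper}
Section~\ref{S:prelim} collects standard material. The main step is the
Morawetz argument in Section~\ref{S:morawetz}. In Section~\ref{S:scattering} we
deduce Theorems~\ref{T:defoc} and~\ref{T:foc}(ii). Section~\ref{S:blowup}
contains the classical convexity argument for Theorem~\ref{T:foc}(i).

\section{Preliminaries}\label{S:prelim}

Constants may always depend on $d$, $a$, and $\alpha$. The subscripts $j,k,t$
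on a function denote partial derivatives, and we sum over repeated spatial
indices. A prime on an exponent denotes its H\"older conjugate.

\subsection{Function spaces}
We use a single admissible pair:
\[
r=\alpha+2,\qquad q=\tfrac{4r}{d\alpha},\qquad
\theta=\tfrac2q=\tfrac{d\alpha}{2r}=\tfrac d2-\tfrac dr.
\]
The condition on $\alpha$ in \eqref{range} is equivalent to $2<q<r$. In this
notation, \eqref{GN} gives
\begin{equation}\label{interp}
\|f\|_{L^r}\lesssim\|f\|_{L^2}^{1-\theta}\|f\|_{\dot H_a^1}^\theta.
\end{equation}
For an interval $I$, let $X(I)=L_t^qL_x^r(I\times\R^d)$ and
$X'(I)=L_t^{q'}L_x^{r'}(I\times\R^d)$. Since $\alpha=(r-q)+(q-2)$, H\"older's
inequality yields
\begin{equation}\label{holder}
\bigl\||f|^\alpha g\bigr\|_{X'}\leq
\|f\|_{L_t^\infty L_x^r}^{r-q}\|f\|_X^{q-2}\|g\|_X.
\end{equation}

\begin{proposition}[Strichartz estimate \cite{BPSTZ}]\label{P:str}
If $(i\partial_t-\La)y=G$ in the Duhamel sense on an interval $I\ni t_0$, then
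\[
\|y\|_{L_t^\infty L_x^2(I\times\R^d)}+\|y\|_{X(I)}
\lesssim\|y(t_0)\|_{L^2}+\|G\|_{X'(I)}.
\]
\end{proposition}

The case $G=0$ is \cite[Theorem~3]{BPSTZ}. As $q>2$, the general case follows
by duality and the Christ--Kiselev lemma \cite{CK}.

\subsection{Local well-posedness}

\begin{proposition}[Local well-posedness \cite{OSY}]\label{P:lwp}
Assume \eqref{range}. For each $u_0\in H^1$, \eqref{nls} has a unique
maximal-lifespan solution $u\in C(I;H^1)\cap C^1(I;H^{-1})$. Its mass and
energy are conserved, and $\|u(t)\|_{H^1}\to\infty$ at any finite endpoint of
$I$.
\end{proposition}

Uniqueness holds among all solutions in $L_t^\infty H_x^1$. Indeed, if two such
solutions agree at a point of an interval $J$, then Proposition~\ref{P:str} and
\eqref{holder} give
$\|u-\tilde u\|_{X(J)}\lesssim_{u,\tilde u}|J|^{1-\theta}\|u-\tilde u\|_{X(J)}$.
In particular, the solutions considered in \cite{LMM} are the ones above, and
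radial data give radial solutions.

\subsection{Virial identities}
Fix a smooth, concave, nondecreasing function $\Theta$ on $[0,\infty)$ with
$\Theta(s)=s$ for $s\leq1$ and $\Theta$ constant for $s\geq2$. Put
$\phi_R(x)=R^2\Theta(|x|^2/R^2)$. Then $\phi_R\nearrow|x|^2$ as $R\to\infty$,
$|\nabla\phi_R|\leq2|x|$, and the Hessian of $\phi_R$ is at most
$2\,\mathrm{Id}$.

The following identities are well known. Because the potential is singular, we
include their justification for $H^1$ solutions (cf.\ \cite{Su}).

\begin{lemma}[Virial identities]\label{L:virial}
Let $u$ solve \eqref{nls} with $\mu\in\{0,\pm1\}$, and set
$p=\Im(\bar u\nabla u)$.
\begin{itemize}
\item[(i)] If $\phi(x)$ is real, bounded, and Lipschitz, then
$\frac d{dt}\int\phi|u|^2\,dx=2\int\nabla\phi\cdot p\,dx$.
\item[(ii)] If $w(x)$ is real, smooth, and radial, with bounded derivatives of
orders one to four, then
\[
\frac d{dt}\,2\!\int\nabla w\cdot p\,dx=\int4w_{jk}\Re(\bar u_ju_k)
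+\Bigl(4a\tfrac{x\cdot\nabla w}{|x|^4}-\Delta^2w\Bigr)|u|^2
+\tfrac{2\mu\alpha}r\Delta w\,|u|^r\,dx.
\]
\item[(iii)] If $V(t)=\|xu(t)\|_{L^2}^2$ is finite at one time, then it is
finite throughout the lifespan, and
\[
V'=4\int x\cdot p\,dx,\qquad
V''=8\bigl(\|u\|_{\dot H_a^1}^2+\mu\theta\|u\|_{L^r}^r\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), pair the equation with $\phi u\in H^1$ and take imaginary parts.

For (ii), fix $t_0$. Let $u^n$ solve the equation with the smooth bounded
potential $W^n=a(|x|^2+n^{-2})^{-1}$ and with $u^n(t_0)=u(t_0)$. These
solutions conserve their mass and energy and lie locally in $L_t^qW_x^{1,r}$
\cite[Chapter~4]{Caz}. So the usual computation is valid for them after
mollifying in $x$. It gives (ii) with $-2\nabla W^n\cdot\nabla w$ in place of
$4a|x|^{-4}x\cdot\nabla w$.

We pass to the limit. By Hardy's inequality, the forms
$H^n(f)=\int|\nabla f|^2+W^n|f|^2$ are comparable to $\|\nabla f\|_{L^2}^2$
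uniformly in $n$, and
\begin{equation}\label{Wn}
W^nf\to a|x|^{-2}f\quad\text{in }H^{-1}\qtq{for each}f\in H^1.
\end{equation}
As long as $\|u^n\|_{H^1}\leq B$, the equation gives
$\|\partial_tu^n\|_{H^{-1}}\lesssim_B1$, and hence
$\|u^n(t)-u(t_0)\|_{L^2}\lesssim_B|t-t_0|^{1/2}$. The conservation laws and
\eqref{interp} then give
\[
\|u^n(t)\|_{H^1}^2\leq C\|u(t_0)\|_{H^1}^2+C_B|t-t_0|^{\frac{1-\theta}2}.
\]
By continuity, the $u^n$ are bounded in
$L_t^\infty H^1\cap W_t^{1,\infty}H^{-1}$ on a fixed interval around $t_0$. A
subsequence converges weakly in $H^1$ at each time in this interval. By
\eqref{Wn} and Rellich's theorem the limit solves \eqref{nls}, so it equals
$u$. Conservation of mass gives $u^n(t)\to u(t)$ in $L^2$, hence in $L^r$.
Conservation of energy then gives $H^n(u^n(t))\to\|u(t)\|_{\dot H_a^1}^2$.
Expanding $H^n(u^n(t)-u(t))$ and using \eqref{Wn}, we get $u^n(t)\to u(t)$ in
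$H^1$. Finally, $|\nabla w|\lesssim|x|$, so
$|\nabla W^n\cdot\nabla w|\lesssim|x|^{-2}$. Hardy's inequality and dominated
convergence now give the time-integrated form of (ii), whose integrand is
continuous in $t$.

For (iii), apply (i) and (ii) to $V_R=\int\phi_R|u|^2\,dx$ with $R\geq1$. The
functions $V_R''$ are locally uniformly bounded, and converge pointwise to
$8(\|u\|_{\dot H_a^1}^2+\mu\theta\|u\|_{L^r}^r)$ as $R\to\infty$. Also
$V_R\nearrow V$, and $V_R'\to4\int x\cdot p\,dx$ at each time where $V$ is
finite. It remains to let $R\to\infty$ in Taylor's formula for $V_R$ and
$V_R'$.
\end{proof}

\begin{corollary}[Pseudoconformal law]\label{C:pc}
Let $f\in H^1$ with $xf\in L^2$, and let $T>0$. Then
\[
\sup_{t\geq T}\|e^{-i(t-T)\La}f\|_{L^r}\lesssim
\|f\|_{L^2}^{1-\theta}\,\|e^{-i|x|^2/4T}f\|_{\dot H_a^1}^\theta.
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:virial}(iii) with $\mu=0$ to $z(t)=e^{-i(t-T)\La}f$. Since
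$\|z\|_{\dot H_a^1}$ is constant, the quantity
\[
4t^2\|e^{-i|x|^2/4t}z(t)\|_{\dot H_a^1}^2=4t^2\|z\|_{\dot H_a^1}^2-tV'(t)+V(t)
\]
has derivative $8t\|z\|_{\dot H_a^1}^2-tV''=0$. Thus
$\|e^{-i|x|^2/4t}z(t)\|_{\dot H_a^1}$ is nonincreasing for $t>0$. Now apply
\eqref{interp} to $e^{-i|x|^2/4t}z(t)$.
\end{proof}

\subsection{Variational analysis}
The point of \eqref{coercive} below is that it holds for every function
dominated by $|u(t)|$, whatever its phase.

\begin{lemma}[Coercivity]\label{L:coercive}
Let $\mu=-1$, and let $u$ be a maximal-lifespan solution with
$M(u_0)^\sigma E_a(u_0)<\E_a$. There is $\delta\in(0,1)$ such that the
following hold for all $t$ in the lifespan.
\begin{itemize}
\item[(i)] If $\|u_0\|_{L^2}^\sigma\|u_0\|_{\dot H_a^1}>\K_a$, then $u(t)$
obeys the same inequality, and
\begin{equation}\label{negative}
\|u(t)\|_{\dot H_a^1}^2-\theta\|u(t)\|_{L^r}^r
\leq-\delta\|u(t)\|_{\dot H_a^1}^2.
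\end{equation}
\item[(ii)] If $\|u_0\|_{L^2}^\sigma\|u_0\|_{\dot H_a^1}<\K_a$, then $u(t)$
obeys the same inequality, and
\begin{equation}\label{coercive}
\|f\|_{\dot H_a^1}^2-\theta\|f\|_{L^r}^r\geq\delta\|f\|_{\dot H_a^1}^2
\quad\text{for all }f\in H^1\text{ with }|f|\leq|u(t)|.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta=\frac{d\alpha}4>1$ and
\[
K(f)=\K_a^{-2}M(f)^\sigma\|f\|_{\dot H_a^1}^2,\qquad
P(f)=\K_a^{-2}M(f)^\sigma\,\theta\|f\|_{L^r}^r.
\]
By \eqref{thresholds}, the inequality \eqref{GN} reads $P\leq K^\beta$.
Moreover, $\beta K-P=(\beta-1)M^\sigma E_a/\E_a$. So there is $c\in(0,\beta-1)$
such that, along the solution,
\[
\beta K-K^\beta\leq\beta K-P\leq\beta-1-c.
\]
The left side equals $\beta-1$ at $K=1$. Hence the continuous function
$K(u(t))$ avoids a neighborhood of $1$, and stays on one side of it.

If $K>1$, then $K-P\leq(\beta-1-c)-(\beta-1)K\leq-cK$, which gives
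\eqref{negative}. If $K(u(t))\leq k<1$ for all $t$, and $|f|\leq|u(t)|$, then
\[
P(f)\leq P(u(t))^{1-\frac1\beta}P(f)^{\frac1\beta}\leq k^{\beta-1}K(f),
\]
which gives \eqref{coercive}.
\end{proof}

\begin{remark}\label{R:Q}
For $a\leq0$, the ground state $Q_a$ is an optimizer of \eqref{GN} that solves
$\La Q_a+Q_a=Q_a^{\alpha+1}$. It satisfies $P=K^\beta$ by optimality and $P=K$
by the Pohozaev identities, so $P=K=1$. That is,
\[
\K_a=\|Q_a\|_{L^2}^\sigma\|Q_a\|_{\dot H_a^1}\qtq{and}
\E_a=M(Q_a)^\sigma E_a(Q_a).
\]
For $a>0$, translating test functions to infinity shows that $C_a=C_0$, so
$\K_a=\K_0$ and $\E_a=\E_0$. Thus \eqref{thresholds} agrees with the thresholds
of \cite{LMM}. The proofs below do not use $Q_a$.
\end{remark}

\section{A Morawetz estimate}\label{S:morawetz}

In this section and the next, $u$ is a solution as in Theorem~\ref{T:defoc} or
Theorem~\ref{T:foc}(ii). It is bounded in $H^1$, by the conservation laws or by
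Lemma~\ref{L:coercive}(ii), and hence it is global. Constants may now depend on
$\sup_t\|u(t)\|_{H^1}$ and on the number $\delta$ in \eqref{coercive}. When
$\mu=1$ we set $\delta=1$.

\begin{proposition}[Smallness of the linear evolution]\label{P:main}
We have
\[
\liminf_{T\to\infty}\ \sup_{t\geq T}\|e^{-i(t-T)\La}u(T)\|_{L^r}=0.
\]
\end{proposition}

\begin{proof}
Fix $L\geq1$ and put $\eta=L^{-(1-\theta)/2}$. No constant below depends on
$L$, but the meaning of `large $t$' may. For $t\geq1$ define
\[
R=Lt,\qquad w=\sqrt{R^2+|x|^2},\qquad
\chi=\bigl(\tfrac Rw\bigr)^{3/2},\qquad v=e^{-i|x|^2/4t}u.
\]
Since $w/R$ and $\chi$ are fixed functions of $x/R$, we have
\begin{equation}\label{sizes}
0<\chi\leq1,\qquad|\nabla\chi|\lesssim R^{-1},\qquad
|\Delta\chi|+R|\Delta^2w|\lesssim R^{-2}.
\end{equation}
Also $|x|\chi$ is bounded for each $t$, so $x\chi u\in L^2$ and
$\chi v\in H^1$.

\medskip
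\textbf{1.} \emph{The exterior part is small.}
Freeze $t$, and integrate Lemma~\ref{L:virial}(i) over $[0,t]$ with the fixed
weight $\phi=1-\chi(t)$. This gives
\[
\|(1-\chi(t))u(t)\|_{L^2}^2\leq\int(1-\chi(t))|u(t)|^2\,dx
\leq\int(1-\chi(t))|u_0|^2\,dx+\frac{Ct}{Lt}.
\]
The last integral tends to zero as $t\to\infty$, by dominated convergence.
Moreover, $(1-\chi)u$ is uniformly bounded in $H^1$. The linear flow preserves
both norms on the right of \eqref{interp}, so
\begin{equation}\label{exterior}
\sup_{s\in\R}\bigl\|e^{-is\La}[(1-\chi)u](t)\bigr\|_{L^r}\lesssim\eta
\quad\text{for all large }t.
\end{equation}

\textbf{2.} \emph{The Morawetz identity.}
Define
\[
\A(t)=\int w_t|u|^2+2\nabla w\cdot p\,dx,\qquad p=\Im(\bar u\nabla u).
\]
As $|w_t|\leq L$ and $|\nabla w|\leq1$, the function $\A$ is bounded on
$[1,\infty)$. Both $w_t$ and $\nabla w$ are $C^1$ functions of $t$ with values
in $L^\infty$. Thus the product rule and Lemma~\ref{L:virial}(i),(ii) give
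\begin{equation}\label{Aprime}
\begin{aligned}
\A'&=\int w_{tt}|u|^2+4\nabla w_t\cdot p+4w_{jk}\Re(\bar u_ju_k)\,dx\\
&\quad+\int\Bigl(\frac{4a}{|x|^2w}-\Delta^2w\Bigr)|u|^2
+\frac{2\mu\alpha}r\Delta w\,|u|^r\,dx.
\end{aligned}
\end{equation}
The first derivatives of $w$ are homogeneous of degree zero in $(t,x)$. By
Euler's relation, $w_{tk}=-w_{jk}x_j/t$ and $w_{tt}=w_{jk}x_jx_k/t^2$, where
$x_j$ are the coordinates of $x$. The first integrand in \eqref{Aprime}
therefore equals
\[
4w_{jk}\Re\Bigl[\overline{\bigl(u_j-\tfrac{ix_j}{2t}u\bigr)}
\bigl(u_k-\tfrac{ix_k}{2t}u\bigr)\Bigr]=4w_{jk}\Re(\bar v_jv_k).
\]

\textbf{3.} \emph{Coercivity.}
The spatial Hessian of $w$ has the eigenvalue $R^2/w^3$ in the radial direction
and the eigenvalue $1/w\geq R^2/w^3$ in the others. Hence
\[
Rw_{jk}\Re(\bar v_jv_k)\geq\chi^2|\nabla v|^2\qtq{and}0\leq R\Delta w\leq d.
\]
We also have
\[
\int\chi^2|\nabla v|^2\,dx=\int|\nabla(\chi v)|^2+\chi\Delta\chi\,|u|^2\,dx
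\qtq{and}\frac R{|x|^2w}=\frac{\chi^2}{|x|^2}+\frac R{w^3}.
\]
Inserting these facts in \eqref{Aprime}, and using \eqref{sizes} and
$R/w^3\leq R^{-2}$, we obtain
\begin{equation}\label{lower}
\tfrac R4\A'\geq\|\chi v\|_{\dot H_a^1}^2
+\mu\theta\int\tfrac{R\Delta w}d\,|u|^r\,dx-CR^{-2}.
\end{equation}
If $\mu=1$, we discard the integral. If $\mu=-1$, then by \eqref{exterior} with
$s=0$ the integral is at most
\[
\|u\|_{L^r}^r\leq\|\chi u\|_{L^r}^r+C\|(1-\chi)u\|_{L^r}
\leq\|\chi v\|_{L^r}^r+C\eta
\]
for large $t$, and we apply \eqref{coercive} to $f=\chi v$. In both cases,
\begin{equation}\label{morawetz}
\tfrac L4\,t\A'(t)\geq\delta\|[\chi v](t)\|_{\dot H_a^1}^2-C\eta
\quad\text{for all large }t.
\end{equation}

\textbf{4.} \emph{Conclusion.}
Since $\A$ is bounded and $\int_1^\infty dt/t=\infty$, we have
$\liminf_{t\to\infty}t\A'(t)\leq0$. By \eqref{morawetz}, there are arbitrarily
large $T$ with
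\[
\bigl\|e^{-i|x|^2/4T}[\chi u](T)\bigr\|_{\dot H_a^1}^2\lesssim\eta.
\]
For such $T$, apply Corollary~\ref{C:pc} to $[\chi u](T)$ and \eqref{exterior}
to $[(1-\chi)u](T)$. We find
\[
\sup_{t\geq T}\|e^{-i(t-T)\La}u(T)\|_{L^r}\lesssim\eta^{\theta/2}+\eta.
\]
The right side tends to zero as $L\to\infty$.
\end{proof}

\section{Scattering}\label{S:scattering}

\begin{proof}[Proof of Theorem~\ref{T:defoc} and Theorem~\ref{T:foc}(ii)]
We have seen that $u$ is global and bounded in $H^1$. By the symmetry
$u(t)\mapsto\bar u(-t)$, it is enough to consider $t\to+\infty$.

\medskip
\textbf{1.} \emph{A space-time bound.}
Let $\eps>0$. By Proposition~\ref{P:main}, there is $T$ such that
$z(t)=e^{-i(t-T)\La}u(T)$ obeys $\|z(t)\|_{L^r}\leq\eps$ for all $t\geq T$. By
Proposition~\ref{P:str}, $\|z\|_{X(\R)}\lesssim1$. The function $y=u-z$ is
bounded in $L_t^\infty L_x^r$, vanishes at time $T$, and satisfies
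\[
|(i\partial_t-\La)y|=|u|^{\alpha+1}\lesssim|z|^{\alpha+1}+|y|^{\alpha+1}.
\]
So Proposition~\ref{P:str} and \eqref{holder} give
\[
\|y\|_{X([T,\tau])}\leq C\eps^{r-q}+C\|y\|_{X([T,\tau])}^{q-1}
\qtq{for all}\tau\geq T,
\]
with $C$ independent of $\eps$, $T$, and $\tau$. The left side is continuous in
$\tau$ and vanishes at $\tau=T$. Since $r-q>0$ and $q-1>1$, it never reaches
$2C\eps^{r-q}$ if $\eps$ is small. Hence $u\in X([T,\infty))$.

\medskip
\textbf{2.} \emph{Convergence in $L^2$.}
Let $g(t)=e^{it\La}u(t)$. For $h>0$, the same two estimates give
\begin{equation}\label{increment}
\|g(t+h)-g(t)\|_{L^2}=\|u(t+h)-e^{-ih\La}u(t)\|_{L^2}
\lesssim\|u\|_{X([t,t+h])}^{q-1}\lesssim h^{1-\frac1q}.
\end{equation}
By Step~1 and the first inequality, $g(t)$ converges in $L^2$ to some $u_+$ as
$t\to\infty$.

\medskip
\textbf{3.} \emph{Convergence in $H^1$.}
Write $\omega(f,h)=\|(e^{-ih\La}-1)f\|_{L^2}$. For $\lambda\geq0$ we have
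\[
1+\int_0^1|e^{-ih\lambda}-1|^2\,\frac{dh}{h^2}
=1+\lambda\int_0^\lambda|e^{-is}-1|^2\,\frac{ds}{s^2}\sim1+\lambda.
\]
By the spectral theorem, it follows that for every $f\in L^2$,
\begin{equation}\label{norm}
\|f\|_{H^1}^2\sim\|f\|_{L^2}^2+\int_0^1\omega(f,h)^2\,\frac{dh}{h^2},
\end{equation}
where both sides may be infinite.

Let $D^h(t)=u(t+h)-u(t)$. Since $u(\cdot+h)$ also solves the equation,
\[
|(i\partial_t-\La)D^h|\lesssim\bigl(|u(\cdot+h)|^\alpha+|u|^\alpha\bigr)|D^h|.
\]
Thus, with all norms taken over $[T,\infty)\times\R^d$,
\[
\|D^h\|_{L_t^\infty L_x^2}+\|D^h\|_X
\lesssim\|D^h(T)\|_{L^2}+\|u\|_X^{q-2}\|D^h\|_X.
\]
By Step~1 the last term is finite, and it can be absorbed after increasing $T$,
independently of $h$. So $\|D^h(t)\|_{L^2}\lesssim\|D^h(T)\|_{L^2}$ for
$t\geq T$. By \eqref{increment}, $\|D^h(t)\|_{L^2}$ differs from
$\omega(u(t),h)=\omega(g(t),h)$ by $O(h^{1-1/q})$. Therefore
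\[
\omega(g(t),h)\lesssim m(h):=\omega(u(T),h)+h^{1-\frac1q}
\qtq{for all}t\geq T.
\]
Letting $t\to\infty$ gives the same bound for $\omega(u_+,h)$. By \eqref{norm}
and $q>2$, we have $\int_0^1m(h)^2h^{-2}\,dh<\infty$. In particular,
$u_+\in H^1$. Finally, $\omega(g(t)-u_+,h)\lesssim m(h)$, and by Step~2 the
left side tends to zero for each $h$. Dominated convergence in \eqref{norm}
gives $g(t)\to u_+$ in $H^1$. Equivalently,
$\|u(t)-e^{-it\La}u_+\|_{H^1}\to0$.
\end{proof}

\section{Blowup}\label{S:blowup}

This part is the classical argument of Glassey \cite{Gl} and of Ogawa and
Tsutsumi \cite{OT}, as in \cite{HR,KMVZ,LMM}.

\begin{proof}[Proof of Theorem~\ref{T:foc}(i)]
Constants may depend on $u_0$. Write $H(t)=\|u(t)\|_{\dot H_a^1}^2$. By
Lemma~\ref{L:coercive}(i) and conservation of mass, $H(t)\gtrsim1$. A
nonnegative function whose second derivative is bounded above by a negative
constant cannot be defined on a half-line. It therefore suffices to find such a
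function on the lifespan of $u$.

If $xu_0\in L^2$, then Lemma~\ref{L:virial}(iii) and \eqref{negative} give
$V''\leq-8\delta H$, and we are done.

If $u_0$ is radial, we use $V_R=\int\phi_R|u|^2\,dx$. Recall that
$\phi_R=|x|^2$ for $|x|\leq R$ and that its Hessian is at most
$2\,\mathrm{Id}$. Lemma~\ref{L:virial}(i),(ii) and \eqref{negative} give
\[
V_R''\leq-8\delta H+CR^{-2}+C\int_{|x|>R}|u|^r\,dx.
\]
The radial Sobolev inequality
$|x|^{d-1}|u(x)|^2\lesssim\|u\|_{L^2}\|\nabla u\|_{L^2}$ of \cite{St} bounds
the last integral by $CR^{-(d-1)\alpha/2}H^{\alpha/4}$. Since $\alpha<4$ and
$H\gtrsim1$, a large fixed $R$ gives $V_R''\leq-4\delta H$ throughout the
lifespan.
\end{proof}

\end{document}
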